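\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathsf d}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Geometric control of degenerate wave equations with drift in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

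\begin{document}
\maketitle

\begin{abstract}
We study a wave equation with drift in a bounded domain of $\R^n$, $n\ge2$, whose leading coefficient vanishes on the boundary like a power $K\in(0,2)$ of the distance. We find the norm in which the boundary trace of a wave is equivalent to its energy, and we prove that the equation is null controllable from an open subset of the lateral boundary if and only if this subset meets every ray. The rays are the reflected geodesics, together with one stationary ray at each boundary point. No convexity of the domain and no smallness of the drift are assumed.
\end{abstract}

\section{Introduction}

The small vibrations of a membrane with density $\varrho$ and tension $\mathsf t$ obey $\varrho u_{tt}=\dv(\mathsf t\nabla u)$, that is,
\[
u_{tt}=a\Delta u+b\cdot\nabla u,\qquad a=\mathsf t/\varrho,\quad b=a\nabla\log\mathsf t .
\]
The same equation models sound in a body of gas; there $a$ is the square of the sound speed and $\mathsf t$ is the density of the gas. At a free surface both vanish like powers of the depth, so the equation degenerates on the whole boundary and the drift is as strong as the leading term.

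Let $\Omega\subset\R^n$, $n\ge2$, be bounded, connected and smooth. Let $\dd\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to the distance from $Y:=\partial\Omega$ near $Y$. The problem studied here is
\begin{equation}\label{wave}
\begin{cases}
u_{tt}-a\Delta u-b\cdot\nabla u-cu=0 & \text{in }(0,T)\times\Omega,\\
\mathcal Bu=f & \text{on }(0,T)\times Y,\\
u(0)=u_0,\quad u_t(0)=u_1 & \text{in }\Omega,
\end{cases}
\end{equation}
where $a$ behaves like $\dd^K$ with $0<K<2$, and $b$ behaves like $\beta a\nabla\dd/\dd$ with $\beta\in\R$ (see Hypothesis \ref{hyp}). The non divergence form corresponds to $\beta=0$ and the divergence form to $\beta=K$. If $\beta<1$ the control $f$ is a Dirichlet datum, normalized as $\mathcal Bu=(1-\beta)u|_Y$. If $\beta\ge1$ it is the flux $\mathcal Bu=\dd^\beta\partial_nu|_Y$. The dual observation is
\[
\cT u=\lim_{\dd\to0}\dd^{\beta-1}u\quad(\beta<1),\qquad \cT u=\lim_{\dd\to0}u\quad(\beta\ge1).
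\]
For $\beta=0$ this is the inward normal derivative. We ask from which sets, in which time and with which controls the solution can be brought to rest.

In one space dimension much is known. Gueye \cite{gueye} controlled $u_{tt}=(x^Ku_x)_x$, $K<1$, from the degenerate end. Alabau-Boussouira, Cannarsa and Leugering \cite{acl} treated general coefficients with $K<2$ from the regular end. Boutaayamou, Fragnelli and Mugnai \cite{bfm}, whose paper is our starting point, did so for the non divergence form with a small drift, in a sufficiently large time; see also \cite{fms}. For non degenerate equations, the question is answered in all dimensions by the geometric control condition of Bardos, Lebeau and Rauch \cite{blr}, in the necessary and sufficient form of Burq and G\'erard \cite{bg}. Moving control regions are treated in \cite{lltt}.

For degenerate equations in several dimensions, the results known to us concern particular geometries or rest on multipliers and Carleman weights; see \cite{yz,yzh} and their references. The closest work is that of de Hoop, Kykk\"anen and Tr\'elat \cite{hkt} on the Laplace--Beltrami operator of a ``gas giant'' metric on a collar $[0,1)\times M$. By separation of variables and perturbation, they compare the $L^2$ norm of the Neumann trace on the whole degenerate boundary with a higher order norm of the data. They point out that in a ball the geometric control condition requires the whole boundary. For smaller sets they give estimates with a tangential frequency cutoff, and large time averaged estimates \cite{hkt,hkt2}. Waves with an inverse square potential at the boundary are observed in \cite{esv,js} under convexity assumptions. In one dimension such equations are equivalent to degenerate ones. In higher dimension they are not, since their tangential speed does not vanish.

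We prove the analogue of the theorem of Bardos, Lebeau and Rauch for \eqref{wave}. A \emph{ray} is either a geodesic of the metric $a^{-1}dx^2$, reflected at $Y$, or a constant curve $t\mapsto y\in Y$. Set
\[
\lambda=(1-\partial_t^2)^{1/2},\qquad N=(1-\Delta_Y)^{1/2},\qquad \nu=\frac{|1-\beta|}{2-K},
\]
and let $W$ be the space of distributions on $\R\times Y$ with norm
\begin{equation}\label{W}
\|h\|_W=\big\|(\lambda+N^{1-K/2})^{\frac1K-\nu}(\lambda+N)^{\frac12-\frac1K}h\big\|_{L^2(\R\times Y)} .
\end{equation}
Theorems \ref{hidden}, \ref{obs} and \ref{main} show that, for every open set $\Sigma\subset(0,T)\times Y$, \emph{the following are equivalent:}
\begin{itemize}
\item \emph{every ray meets $\Sigma$;}
\item \emph{for some $\chi\in C_c^\infty(\Sigma)$, the energy of all uncontrolled solutions satisfies}
\[
C^{-1}E_u(0)\le\|\chi\cT u\|_W^2\le CE_u(0);
\]
\item \emph{problem \eqref{wave} is null controllable with controls in $W'$ compactly supported in $\Sigma$.}
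\end{itemize}
For $\beta=0$ the controls belong to $L^2$, and for $\beta=0$, $K=1$ we simply have $W=H^{-1/2}$. A fixed region works exactly when it is all of $Y$ and $T$ exceeds the length of the longest geodesic. If an open piece of $Y$ is left out, even distributional controls fail, in every time. The construction behind this fact also shows that control from a regular part of the boundary, as in \cite{acl,bfm}, is possible only in dimension one (Remark \ref{regular}). Our coefficients are smoother than those allowed in \cite{acl,bfm}.

The main difficulty is that waves with $N\gg\lambda$ live in an arbitrarily thin layer and hit the boundary arbitrarily often. Their trace is therefore much larger than their energy, and they escape the usual defect measure. We estimate them from both sides, uniformly in the thickness of the layer, and we prove that the energy they carry neither moves nor is exchanged with the interior. The overall scheme, with defect measures followed by compactness and uniqueness, is that of \cite{blr,bg,lltt}. The waves that stay at a boundary point are related to those built for subelliptic equations by Burq and Sun \cite[Appendix A]{bs} and by Letrouit \cite{letrouit}.

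Section \ref{s2} contains the functional setting and the definition of the rays. In Section \ref{s3} we prove the trace estimates, describe how energy propagates and characterize observability. Section \ref{s4} deduces null controllability.

\medskip
\noindent Notations:\\
$C$ is a positive constant whose value may change, and $p\asymp q$ means $C^{-1}q\le p\le Cq$;\\
$'$ is the derivative in the normal variable $r$ introduced below;\\
$S=\R\times Y$, and $\nabla_y$ is a fixed finite family of vector fields spanning $TY$.

\section{Well posedness of the homogeneous problem and rays}\label{s2}

Let $\mathcal S^s$ be the class of real $h\in C^\infty(\Omega)$ such that $X_1\cdots X_jh=O(\dd^s)$ for all $j\ge0$ and all smooth vector fields $X_i$ on $\overline\Omega$ tangent to $Y$. The following assumption is in force throughout.

\begin{hypothesis}\label{hyp}
There are $K\in(0,2)$, $\beta\in\R$ and $\ve\in(0,K/2]$ such that $a/\dd^K$ is smooth and positive on $\overline\Omega$, and
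\[
b=\beta\,a\,\frac{\nabla\dd}{\dd}+b_1,\qquad b_1\in(\mathcal S^{K/2+\ve})^n,\qquad c\in\mathcal S^{K/2-1+\ve}.
\]
\end{hypothesis}

For instance, $b_1/a$ may be any smooth vector field on $\overline\Omega$. The Laplace--Beltrami operator of $g:=a^{-1}dx^2$ is included, with $\beta=K(1-n/2)$.

Let $m$ be the measure with density $\dd^\beta/a$ and let $L^2_m=L^2(\Omega,m)$. Let $H^1_m$ be the completion of $C_c^\infty(\Omega)$ for the norm $(\int(a|\nabla u|^2+|u|^2)\,dm)^{1/2}$, let $H^{-1}_m$ be its dual with pivot $L^2_m$, and put $\cH_0=H^1_m\times L^2_m$. We write
\[
Au=a\Delta u+b\cdot\nabla u+cu=A_0u+b_1\cdot\nabla u+cu,\qquad A_0u=a\dd^{-\beta}\dv(\dd^\beta\nabla u).
\]
The operator $A_0$ is symmetric in $L^2_m$. The formal adjoint $A^*$ satisfies Hypothesis \ref{hyp} with the same $a$ and $\beta$.

We shall often use Hardy's inequality for Hilbert space valued functions vanishing at $r_0$:
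\begin{equation}\label{hardy}
\int_0^{r_0}\|v\|^2r^{p-2}dr\le\frac4{(p-1)^2}\int_0^{r_0}\|v'\|^2r^p\,dr,\qquad p>1 .
\end{equation}
It also holds for $p<1$ if $v$ vanishes near $0$. It shows that multiplication by $\dd^{K/2-1+s}$ is bounded from $H^1_m$ to $L^2_m$ for all $s>0$, and for $s=0$ if $\beta\ne1$. For $s>0$ this map is then compact, by Rellich's theorem in the interior. In particular the embedding $H^1_m\subset L^2_m$ and multiplication by $c$ are compact.

Consider the homogeneous problem and its energy:
\begin{equation}\label{free}
u_{tt}=Au,\qquad (u(0),u_t(0))\in\cH_0,
\end{equation}
\[
E_u(t)=\frac12\int_\Omega\big(|u_t|^2+a|\nabla u|^2+|u|^2\big)\,dm .
\]

\begin{theorem}\label{wp}
Problem \eqref{free} has a unique solution $u\in C(\R;H^1_m)\cap C^1(\R;L^2_m)$, and $E_u(t)\le e^{C|t-s|}E_u(s)$.
\end{theorem}

\begin{proof}
The Friedrichs extension of $1-A_0$ defines a unitary wave group on $\cH_0$. Since $A-A_0+1$ is bounded from $H^1_m$ to $L^2_m$, the generator of \eqref{free} is a bounded perturbation of the generator of this group.
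\end{proof}

Until Section \ref{s4}, a \emph{solution} is a solution of \eqref{free}, possibly complex valued. It is \emph{regular} if all its time derivatives are solutions.

\begin{remark}
Let $\beta<1$. The map $u\mapsto\dd^{\beta-1}u$ is unitary from $L^2_m$ onto the corresponding space with parameter $2-\beta$. By Hardy's inequality it is an isomorphism of the spaces $H^1_m$. It transforms $A$ into the operator with parameter $2-\beta$, the same $a$ and $b_1$, and potential $c+(1-\beta)\dd^{-1}(a\Delta\dd+b_1\cdot\nabla\dd)$. Hypothesis \ref{hyp}, $\nu$ and $\cT u$ are preserved. \emph{We therefore assume $\beta\ge1$ until the end of Section \ref{s3}}, except in the example there.
\end{remark}

By \cite[Proposition 2]{hikm}, there are a smooth boundary defining function $s$ and a collar of $Y$ in which $g=s^{-K}(ds^2+h_s)$, with $h_s$ a smooth family of metrics on $Y$. Put
\[
r=\frac{s^{1-K/2}}{1-K/2},\qquad\gamma=\frac K{2-K},\qquad k=1+2\nu\ge1 .
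\]
Note that $1-K/2=1/(1+\gamma)$ and $\ve<\min\{\gamma,1\}$. In a collar $(0,r_0)\times Y$ with $r_0\le1$ we get
\[
g=dr^2+r^{-2\gamma}h(r),\qquad dm=e^\phi r^k\,dr\,dy .
\]
Here $dy$ is a smooth positive density on $Y$, the metric $h$ and the function $\phi$ are smooth in $(r^{1+\gamma},y)$, and $\phi=0$ at $r=0$. Let $B(r)$ be the operator on $L^2(Y,dy)$ with quadratic form $\int_Y|\nabla w|^2_{h(r)}dy$. We take $r_0$ so small that $\pm rB'\le\gamma B$. Then $P:=\partial_t^2-A=P_0+\cR$, where
\begin{equation}\label{normal}
\begin{aligned}
P_0&=\partial_t^2-\partial_r^2-\frac kr\partial_r+r^{2\gamma}B(r),\\
\cR&=r^\ve\big(c_1\partial_r+c_2\cdot r^\gamma\nabla_y+c_3r^{-1}\big),
\end{aligned}
\end{equation}
and the $c_i(r,y)$ are bounded together with all their $y$-derivatives.

Write covectors as $\xi=\rho\,dr+\eta\cdot dy$, and let $|\eta|$ be the length for $h(r)$. Unit speed geodesics satisfy $\rho^2+r^{2\gamma}|\eta|^2=1$ and
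\[
\dot r=\rho,\qquad\dot y=\tfrac12r^{2\gamma}\partial_\eta|\eta|^2,\qquad\dot\eta=-\tfrac12r^{2\gamma}\partial_y|\eta|^2 .
\]
Consequently
\begin{equation}\label{eta}
\frac{d}{dt}|\eta|^2=\rho\,\partial_r|\eta|^2=O(|\eta|^2),
\end{equation}
so $\eta$ stays bounded in bounded time. For bounded $\eta$ and small $r$, the component $\rho$ is close to $\pm1$. Taking $r$ as the parameter gives a system for $(t,y,\eta)$ which is smooth in these variables and continuous up to $r=0$. Thus each $\zeta=(t,y,\eta)\in\R\times T^*Y$ is the end point of exactly one geodesic and the starting point of exactly one geodesic (compare \cite[Section 2]{hikm}).

\begin{definition}
A \emph{reflected ray} is a unit speed geodesic of $g$ which, whenever it reaches the boundary at some $\zeta$, is continued by the geodesic starting from $\zeta$. A \emph{stationary ray} is a constant curve in $Y$. A ray $x(\cdot)$ \emph{meets} $\Sigma\subset S$ if $(t,x(t))\in\Sigma$ for some $t$.
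\end{definition}

Between two reflections a ray either leaves the collar or reaches the depth $|\eta|^{-1/\gamma}$. By \eqref{eta} reflections cannot accumulate, and rays are defined for all $t\in\R$.

\section{Energy estimates and boundary observability}\label{s3}

We begin with the spaces on $S$. From now on
\[
N=(1+B(0))^{1/2},\qquad\sigma=\lambda+N^{1/(1+\gamma)},\qquad\|h\|_{Z^s}=\|\sigma^sh\|_{L^2(S)} .
\]
Let $\Psi^0(S)$ be the class of pseudodifferential operators of order $0$ and type $(1,0)$, with estimates uniform in $t$. Let $\Psi^0(Y)$ be the same class on $Y$. For the calculus of these operators, including functions of elliptic operators, see \cite[Chapters II and XII]{taylor}.

For $s\ge0$ we have $Z^s=H^s(\R;L^2(Y))\cap H^{s/(1+\gamma)}(S)$. Hence $\Psi^0(S)$ and $\Psi^0(Y)$ act boundedly on $Z^s$ for $s\geq0$, and by duality for all $s$. Likewise, first order differential operators on $Y$ map $Z^{s+1+\gamma}$ to $Z^s$, and $Z^{-s}$ to $Z^{-s-1-\gamma}$, for $s\ge0$. The space $W$ is the image of $Z^{1/K-\nu}$ under a power of the elliptic operator $\lambda^2+N^2$. So $\Psi^0(S)$ acts boundedly on $W$, and replacing $-\Delta_Y$ by $B(0)$ in \eqref{W} gives an equivalent norm.

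For functions on $(0,r_0)\times S$ set $Dv=(v,v_t,v',r^\gamma\nabla_yv)$ and
\[
\|v\|_\theta^2=\int_0^{r_0}\|(r\sigma)^{-\theta}v(r)\|^2_{L^2(S)}\,r^kdr,\qquad\theta\ge0 .
\]
Let $\cD$ be the space of those $v$ which vanish near $r=r_0$ and satisfy
\[
\|v\|_\cD^2:=\|Dv\|_0^2+\|Dv\|_\nu^2+\|P_0v\|_0^2+\|P_0v\|_\nu^2<\infty .
\]
The terms with index $\nu$ are needed because, for $\nu\ge1$, the others do not control the trace. A \emph{cutoff} is a function $\chi=\chi_0(t,y)\vartheta(r)$ with $\chi_0\in C_c^\infty(S)$, $\vartheta\in C_c^\infty([0,r_0))$ and $\vartheta=1$ near $0$.

\begin{lemma}\label{reg}
Every $v\in\cD$ has a limit $v(0)$ in $Z^{-\nu-1-\gamma}$ as $r\to0$, of norm at most $C\|v\|_\cD$. Moreover, let $\chi$ be a cutoff and $U$ a neighbourhood of $\supp\chi$ in $[0,r_0)\times S$. If $Pu=0$ in $U\cap\{r>0\}$, then
\[
\|\chi u\|_\cD^2\le C\int_U|Du|^2r^k\,dr\,dy\,dt .
\]
\end{lemma}

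\begin{proof}
Let $0\le\theta\le\nu$ and let $v$ vanish near $r_0$. By \eqref{hardy} with $p=k-2\theta+2\ve$,
\begin{equation}\label{R}
\|\cR v\|_\theta\le C\|Dv\|_\theta .
\end{equation}
Assume that $M_\theta:=\|Dv\|_\theta+\|P_0v\|_\theta$ and $M_0$ are finite. We have $(r^kv')'=r^k(F_1+F_2)$, where $F_1=v_{tt}-P_0v$ and $F_2=r^{2\gamma}Bv$ satisfy
\[
\|rF_1\|_{\theta+1}+\|rF_2\|_{\theta+1+\gamma}=\|\sigma^{-1}F_1\|_\theta+\|\sigma^{-1-\gamma}r^\gamma Bv\|_\theta\le CM_\theta .
\]
Put $g_i(r)=r^{-k}\int_0^rs^kF_i\,ds=\int_0^1s^{k-1}(sr)F_i(sr)\,ds$. Minkowski's inequality gives $\|g_i\|_p\le\|rF_i\|_p\int_0^1s^{p+(k-3)/2}ds$, and the integral is finite for $p>0$. The difference $v'-g_1-g_2$ is $r^{-k}$ times a constant vector. This vector is zero, because $r^{-k}\notin L^2(r^kdr)$. Thus
\begin{equation}\label{split}
v'=g_1+g_2,\qquad\|g_1\|_{\theta+1}+\|g_2\|_{\theta+1+\gamma}\le CM_\theta .
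\end{equation}
For $\theta=\nu$ this gives $v'\in L^2(r^{-1}dr;Z^{-\nu-1-\gamma})$, which proves the first claim.

If $\theta<\nu$, then \eqref{hardy} with $p=k-2\theta$ gives
\[
\|v\|_{\theta+1}+\|v_t\|_{\theta+1}+\|r^\gamma\nabla_yv\|_{\theta+1+\gamma}\le C\|r^{-1}v\|_\theta\le CM_\theta .
\]
Use this and \eqref{split} on the spectral region $r\sigma\le1$, and use $\|Dv\|_\theta\le M_\theta$ on the region $r\sigma>1$. With \eqref{R} we obtain
\[
\|Dv\|_{\theta'}\le C(\|Dv\|_\theta+\|Pv\|_\theta),\qquad\theta\le\theta'\le\theta+1 .
\]
Finally, $\|P(\chi u)\|_\theta\le C\|D(\chi_1u)\|_\theta$ if $\chi_1$ is a cutoff equal to $1$ near $\supp\chi$. Finitely many steps with nested cutoffs lead from $\theta=0$ to $\theta=\nu$.
\end{proof}

In particular $\cT u$ is a well defined distribution on $S$ for every solution $u$. Fix a smooth dyadic partition $\sum_{j\ge0}\psi_j^2=1$ of $[1,\infty)$, with $\supp\psi_j\subset[2^{j-1},2^{j+1}]$.

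\begin{lemma}\label{comm}
The operators in $\Psi^0(S)$ and $\Psi^0(Y)$ are bounded on $\cD$, and $\sum_j\|\psi_j(N)v\|_\cD^2\le C\|v\|_\cD^2$.
\end{lemma}

\begin{proof}
Let $Q$ be such an operator. Its commutators with $\partial_t$ and $\nabla_y$ have order $0$, and it commutes with $r$ and $\partial_r$. Hence $DQv$ and $[P_0,Q]v$ are obtained by applying to $Dv$ operators of order $0$, uniformly in $r$. This proves the first claim. The finite sums $\sum\pm\psi_j(N)$ form a bounded set in $\Psi^0(Y)$. Averaging the squared norms over the signs proves the second claim.
\end{proof}

\subsection{Estimates at fixed frequency and hidden regularity}

In the next lemma $\lambda,N\ge1$ are numbers, and
\[
\sigma=\lambda+N^{1/(1+\gamma)},\qquad\ell=\Big(\frac\sigma{\lambda+N}\Big)^{1/\gamma}.
\]
One can think of $\ell$ as the depth reached by a wave with these frequencies. We have $1/\sigma\le\ell\le1$, and $\sigma\ell\le C$ if $\lambda\le\sigma/2$. The square of the weight in \eqref{W} equals $\ell\sigma^{2-k}$. We shall also use
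\begin{equation}\label{unc}
N^{\frac2{1+\gamma}}\int_0^\infty|w|^2r^kdr\le C\int_0^\infty\big(|w'|^2+N^2r^{2\gamma}|w|^2\big)r^kdr .
\end{equation}
For $N=1$ this follows from \eqref{hardy} applied to a truncation of $w$, and the general case follows by scaling.

\begin{lemma}\label{ode}
Let $V(r)$, $r>0$, be locally Lipschitz Hermitian matrices with $V\asymp N^2r^{2\gamma}$ and $\gamma V\le rV'\le3\gamma V$. Let $w$ be continuous on $[0,\infty)$, vanish for large $r$ and solve
\[
w''+\frac krw'+(\lambda^2-V)w=f .
\]
Assume that
\[
\cE=\int_0^\infty\!\big(|w'|^2+\lambda^2|w|^2+\langle Vw,w\rangle\big)r^kdr,\qquad[f]^2=\int_0^\infty\!|f|^2(r^k+\sigma^{-2\nu}r)\,dr
\]
are finite, and put $G(r)=(r+1/\sigma)^k(|w'|^2+\sigma^2|w|^2)$. Then $G(0)=\sigma^{2-k}|w(0)|^2$, and
\begin{enumerate}
\item $G(r)\le C\big(G(0)+(r+1/\sigma)[f]^2\big)$ for $r\le c_0\ell$;
\item $\ell G(0)\le C(\cE+\ell^2[f]^2)$;
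\item $\cE\le C(\ell G(0)+\ell^2[f]^2)$ if $N\ge\lambda$.
\end{enumerate}
The constants $c_0,C>0$ do not depend on $\lambda$, $N$ or the size of the matrices.
\end{lemma}

\begin{proof}
We have $V\le C\sigma^2(r/\ell)^{2\gamma}$, and $V\asymp\sigma^2(r/\ell)^{2\gamma}$ if $N\ge\lambda$. By \eqref{unc}, $\sigma^2\int|w|^2r^kdr\le C\cE$. Choose $c_0\le1$ so small that $V\le\sigma^2/8$ on $(0,c_0\ell]$, and that $c_0\sigma\ell>1$ implies $\lambda>\sigma/2$.

Fix $L\ge1$ and put $r_1=\max\{c_0\ell,L/\sigma\}\le L\ell$. We claim that for $r\le r_1$, with $C$ depending on $L$,
\begin{equation}\label{side}
\begin{aligned}
G(r)&\le C\big(G(0)+(r+1/\sigma)[f]^2\big),\\
G(0)&\le C\big(G(r)+(r+1/\sigma)[f]^2\big).
\end{aligned}
\end{equation}
As in Lemma \ref{reg}, $w'=r^{-k}\int_0^rs^k(f+(V-\lambda^2)w)\,ds$. For $r\le L/\sigma$ this gives
\[
|w'(r)|\le\Big(\int_0^r|f|^2s\,ds\Big)^{1/2}+C\sigma^2\int_0^r|w|\,ds .
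\]
So $w'(0)=0$, and Gronwall's lemma yields $|w'|+\sigma|w|\le C(\sigma|w(0)|+\sigma^\nu[f])$. This is the first inequality of \eqref{side} on $[0,L/\sigma]$. It also gives
\[
|w(r)-w(0)|\le Cr\big(\sigma|w(0)|+\sigma^\nu[f]\big),
\]
whence the second inequality on $[0,c_*/\sigma]$ for a small $c_*>0$. On $[c_*/\sigma,L/\sigma]$ the system for $(w',\sigma w)$ has coefficients $O(\sigma)$, and $\int|f|\,dr\le C\sigma^\nu[f]$. Gronwall's lemma extends the second inequality to this interval.

If the remaining interval $(L/\sigma,c_0\ell]$ is not empty, then $\lambda>\sigma/2$, and $V\le\lambda^2/2$ on it. The function $z=r^{k/2}w$ solves
\[
z''+(\lambda^2-V)z=(\nu^2-\tfrac14)r^{-2}z+r^{k/2}f .
\]
On that interval $F=|z'|^2+\langle(\lambda^2-V)z,z\rangle$ satisfies $F\asymp G$ and
\[
|F'|\le C\Big(\frac{\|V'\|}{\sigma^2}+\frac1{\sigma r^2}\Big)F+2r^{k/2}|f|F^{1/2}.
\]
The coefficient of $F$ has bounded integral there, and $\int_0^rs^{k/2}|f|\,ds\le r^{1/2}[f]$. Gronwall's lemma in both directions completes the proof of \eqref{side}.

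Point 1 follows with $L=1$. Point 2 follows by integrating the second inequality over $[c_0\ell/2,c_0\ell]$, where $r+1/\sigma\asymp r\asymp\ell$.

Now let $N\ge\lambda$, and put $V_1=V+(\nu^2-\frac14)r^{-2}$. For $r\ge r_1$ we have $r^2V\ge L^2/C$, with $C$ independent of $L$. So we can fix $L$ such that $rV_1'\ge\gamma V/2$ for $r\ge r_1$. Integrate
\[
\big(|z'|^2+\langle(\lambda^2-V_1)z,z\rangle\big)'=-\langle V_1'z,z\rangle+2\re\langle r^{k/2}f,z'\rangle
\]
over $(r_1,\infty)$. Since $r_1\ge1/\sigma$, we have $\int_{r_1}^\infty|z'|^2dr\le C\cE$, and we find
\[
\int_{r_1}^\infty\langle Vz,z\rangle\frac{dr}r\le C\big(G(r_1)+[f]\cE^{1/2}\big).
\]
Fix $R\ge L$ such that $V\ge4\lambda^2$ for $r\ge R\ell$. The last estimate on $[r_1,R\ell]$ and \eqref{side} on $[0,r_1]$ give
\[
\sigma^2\int_0^{R\ell}|z|^2dr\le C\ell\big(G(0)+\ell[f]^2+[f]\cE^{1/2}\big).
\]
On the other hand, pairing the equation with $r^kw$ gives
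\[
\cE=2\lambda^2\int_0^\infty|z|^2dr-\int_0^\infty\langle f,w\rangle r^kdr\le2\sigma^2\int_0^{R\ell}|z|^2dr+\frac\cE2+\frac C\sigma[f]\cE^{1/2}.
\]
Point 3 follows from $1/\sigma\le\ell$ and Young's inequality.
\end{proof}

We now sum over the frequencies. Put $\cE_\delta(v)=\int_0^\delta\|Dv\|^2_{L^2(S)}r^kdr$.

\begin{proposition}\label{collar}
Let $v\in\cD$.
\begin{enumerate}
\item $\|v(0)\|_W\le C\|v\|_\cD$.
\item $\cE_\delta(v)\le C\|v(0)\|_W^2+o(1)\|v\|_\cD^2$ as $\delta\to0$, uniformly in $v$.
\item Let $R\ge1$ and let $\delta$ be small, depending on $R$. If $v$ is spectrally supported in $\{N\le R\lambda,\ \lambda\ge1/\delta\}$, then
\begin{gather}
\cE_\delta(v)\le C_R\,\delta\big(\|v(0)\|_W^2+\delta\|v\|_\cD^2\big),\label{layer}\\
\big|r^k\re\langle v'(r),v_t(r)\rangle_{L^2(S)}\big|\le C_R\,\delta^{1/2}\|v\|_\cD^2\quad\text{for a.e. }r<\delta.\label{flux}
\end{gather}
\end{enumerate}
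\end{proposition}

\begin{proof}
Let $w=w_{j,\tau}$ be the Fourier transform in time of $\psi_j(N)v$ at the frequency $\tau$. Let $\Pi$ be the spectral projector of $N$ on $[2^{j-1},2^{j+1}]$, which has finite rank. For a.e. $\tau$, Lemma \ref{ode} applies with the numbers $\lambda=(1+\tau^2)^{1/2}$ and $N=2^j$, and with
\[
V=r^{2\gamma}\Pi(1+B(r))\Pi,\qquad f=(1-r^{2\gamma})w-\Pi\big(P_0\psi_j(N)v\big)^\wedge(\tau).
\]
For $r>r_0$ we set $w=0$ and $B(r)=B(r_0)$. Plancherel's theorem and Lemma \ref{comm} give
\[
\sum_j\int\ell G(0)\,d\tau\asymp\|v(0)\|_W^2,\qquad\sum_j\int(\cE+[f]^2)\,d\tau\le C\|v\|_\cD^2 .
\]
So point 1 follows from Lemma \ref{ode}.2.

Next, $\cE_\delta(v)\le C\sum_j\int\cE^\delta d\tau$, where $\cE^\delta$ is the part of the integral $\cE$ over $(0,\delta)$. If $2^j\le2R\lambda$, then $\ell\ge(1+2R)^{-1/\gamma}$. For small $\delta$, Lemma \ref{ode}.1 then gives
\[
\cE^\delta\le C_R\,\delta\big(\ell G(0)+(\delta+1/\lambda)[f]^2\big).
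\]
This proves \eqref{layer}. If $2^j>2R\lambda$, then $\ell\le\ell_R:=(R^{-1}+R^{-K/2})^{1/\gamma}$ and Lemma \ref{ode}.3 applies. Hence, for every $v\in\cD$,
\[
\cE_\delta(v)\le C\|v(0)\|_W^2+(C\ell_R^2+C_R\delta)\|v\|_\cD^2 .
\]
Taking first $R$ large and then $\delta$ small proves point 2.

In the situation of point 3, $\hat v(\tau,\cdot)$ takes values in a finite dimensional space of smooth functions. Since $B(r)$ is symmetric,
\[
\big(r^k\im\langle\hat v',\hat v\rangle\big)'=-r^k\im\langle\widehat{P_0v},\hat v\rangle .
\]
As $r\to0$, $\hat v$ is bounded and $r^k\hat v'\to0$. Multiply by $\tau$ and integrate in $r$ and $\tau$. The left side of \eqref{flux} is then at most $\|P_0v\|_0\,\cE_\delta(v)^{1/2}$, and we conclude by \eqref{layer} and point 1.
\end{proof}

Lemma \ref{reg} and Proposition \ref{collar}.1 give at once the following result.

\begin{theorem}[Hidden regularity]\label{hidden}
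For every $\chi\in C_c^\infty(S)$ there is $C$ such that $\|\chi\cT u\|_W^2\le CE_u(0)$ for all solutions $u$.
\end{theorem}

\subsection{Propagation of the energy}

Let $(u_j)$ be solutions whose data tend weakly to $0$ in $\cH_0$. By compactness, $u_j$ and $cu_j$ tend to $0$ in $L^2_{\rm loc}(\R;L^2_m)$. In the interior the equation is smooth and strictly hyperbolic, so the following standard facts apply \cite{gerard,tartar,burq}.

After extraction, $\partial_tu_j$ has a microlocal defect measure (relative to $dm\,dt$), carried by $\{\tau^2=a|\xi|^2\}$. Let $\mu$ be its image under $(\tau,\xi)\mapsto-\xi/\tau$. It is a positive measure on $\R\times S^*\Omega$, where $S^*\Omega$ is the unit cosphere bundle of $g$. In limits of quadratic expressions, $\nabla u_j$ may be replaced by $-\xi\,\partial_tu_j$. Since $\tau\ne0$ on the characteristic set, tangential operators are allowed in such expressions. Finally, if $\mathcal X$ is the geodesic vector field, then
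\begin{equation}\label{transport}
\int\mathcal L\varphi\,d\mu=0\quad\text{for }\varphi\in C_c^\infty(\R\times S^*\Omega),\qquad\mathcal L=\partial_t+\mathcal X-b_1\cdot\xi .
\end{equation}
Note that $b_1\cdot\xi=O(\dd^\ve)$ on $S^*\Omega$.

After a further extraction, the measures $e_j\,dm\,dt$, with $e_j=\frac12(|\partial_tu_j|^2+a|\nabla u_j|^2)$, converge weakly on $\R\times\overline\Omega$. The limit is the projection of $\mu$ plus a measure $\mu_\partial$ carried by $S$. Both are finite on bounded time intervals.

\begin{theorem}\label{prop}
In this situation:
\begin{enumerate}
\item $\supp\mu$ is a union of complete reflected rays, lifted to $\R\times S^*\Omega$ away from their reflection points;
\item $\mu_\partial=dt\otimes\mu_0$ for a measure $\mu_0$ on $Y$;
\item if $\Sigma\subset S$ is open and $\chi\cT u_j\to0$ in $W$ for all $\chi\in C_c^\infty(\Sigma)$, then $\mu_\partial(\Sigma)=0$ and no ray of $\supp\mu$ meets $\Sigma$.
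\end{enumerate}
\end{theorem}

\begin{proof}
1. For bounded $\eta$ and small $r$, the set $\R\times S^*\Omega$ consists of the two sheets $\pm\rho>0$. On each sheet use the coordinates $(r,\zeta)$, where $\zeta\in\R\times T^*Y$ is the point at which the geodesic touches the boundary. Then $\partial_t+\mathcal X=\rho\partial_r$, and \eqref{transport} gives
\begin{equation}\label{sheets}
d\mu=|\rho|^{-1}\exp\Big(-\int_0^r\frac{b_1\cdot\xi}\rho\,ds\Big)\,dr\,d\mu_\pm(\zeta)
\end{equation}
for two Radon measures $\mu_\pm$ on $\R\times T^*Y$. The density is positive and tends to $1$ locally uniformly as $r\to0$. By \eqref{transport}, $\supp\mu$ is invariant under the flow in the interior. So it suffices to prove that $\mu_+=\mu_-$.

Let $q\in C_c^\infty(\R\times T^*Y)$. Take a cutoff $\chi$ with $\chi_0=1$ near the projection of $\supp q$, and take $Q\in\Psi^0(S)$ with principal symbol $q(t,y,-\eta/\tau)$. For $\psi\in C_c^\infty(\R)$, the operator $\psi(N^2\lambda^{-2})$ belongs to $\Psi^0(S)$ and has principal symbol $\psi(|\eta|^2/\tau^2)$. Composing with such an operator, we may assume that the range of $Q$ is spectrally supported in $\{N\le R\lambda\}$ for some $R$. Let $\tilde\psi$ be smooth, with values in $[0,1]$, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set
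\[
v_j=\tilde\psi(\delta\lambda)\,Q(\chi u_j).
\]
By Lemmas \ref{reg} and \ref{comm}, $\|v_j\|_\cD\le C$ uniformly in $j$ and $\delta$. For fixed $\delta$, the factor $\tilde\psi(\delta\lambda)$ does not change the principal symbol of $Q$.

Let $0\le\omega\in C_c^\infty(0,1)$ have integral $1$, and put $\omega_\delta(r)=\delta^{-1}\omega(r/\delta)$. Integrating \eqref{flux} against $\omega_\delta$ and letting $j\to\infty$, we get
\[
\Big|\int\omega_\delta(r)\,\rho\,|q|^2e^{-\phi}d\mu\Big|\le C\delta^{1/2}.
\]
By \eqref{sheets}, the limit $\delta\to0$ gives $\int|q|^2d\mu_+=\int|q|^2d\mu_-$. Hence $\mu_+=\mu_-$.

2. Let $\varphi\in C_c^\infty(\R\times\overline\Omega)$ be real and supported in the collar. The local energy identity reads
\[
\iint\Big(\varphi_te_j+\re\big[\big(-a\nabla\varphi\cdot\nabla u_j+\varphi\,b_1\cdot\nabla u_j+\varphi\,cu_j\big)\partial_t\bar u_j\big]\Big)dm\,dt=0 .
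\]
For regular solutions it follows by testing with $\varphi\,\partial_t\bar u_j$, and in general by density. The terms containing $\nabla\varphi$ and $b_1$ are $O(\dd^\ve e_j)$, so their limits do not charge $S$. Therefore
\[
\int\varphi_t\,d\mu_\partial+\int\mathcal L\varphi\,d\mu=0 .
\]
We show that the second integral vanishes. Let $\vartheta\in C_c^\infty([0,\infty))$ equal $1$ near $0$, and put $\varphi_R=\varphi\,\vartheta(|\eta|^2/R)$. Apply \eqref{transport} to $\varphi_R\,(1-\vartheta(r/\delta))$ and let $\delta\to0$. By \eqref{sheets},
\[
\int\mathcal L\varphi_R\,d\mu=\int\varphi_R|_{r=0}\,(d\mu_--d\mu_+)=0 .
\]
By \eqref{eta}, $\mathcal L\varphi_R$ is bounded uniformly in $R$, and it tends to $\mathcal L\varphi$ pointwise as $R\to\infty$. Thus $\int\mathcal L\varphi\,d\mu=0$, and so $\partial_t\mu_\partial=0$.

3. Let $\chi$ be a cutoff with $\chi_0\in C_c^\infty(\Sigma)$. Proposition \ref{collar}.2 gives
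\[
\int|\chi_0|^2d\mu_\partial\le C\limsup_j\cE_\delta(\chi u_j)=o(1)\qquad(\delta\to0),
\]
so $\mu_\partial(\Sigma)=0$. If $q$ is supported over $\Sigma$, we can take $\chi_0\in C_c^\infty(\Sigma)$ in the proof of point 1. Then $v_j(0)\to0$ in $W$, and \eqref{layer} gives $\int\omega_\delta|q|^2e^{-\phi}d\mu\le C\delta$. By \eqref{sheets}, $\mu_\pm=0$ over $\Sigma$, and the rays reflected there lie outside $\supp\mu$.
\end{proof}

\subsection{Boundary observability and its failure}

\begin{definition}
Problem \eqref{free} is \emph{observable from} an open set $\Sigma\subset(0,T)\times Y$ if there are $\chi\in C_c^\infty(\Sigma)$ and $C$ such that every solution satisfies
\begin{equation}\label{OI}
E_u(0)\le C\|\chi\cT u\|_W^2 .
\end{equation}
\end{definition}

Low frequencies require a uniqueness result. Its proof adapts the frequency function method of Almgren and of Garofalo and Lin \cite{gl}.

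\begin{lemma}\label{ucp}
Let $\varphi\in H^1_m$ satisfy $A\varphi=z\varphi$ with $z\in\mathbb C$. If $\varphi(r)\to0$ as $r\to0$ in the sense of distributions on $Y$, then $\varphi=0$.
\end{lemma}

\begin{proof}
The function $\varphi$ is smooth in $\Omega$. Put $V=r^{2\gamma}B(r)+1/r$, so that $rV'\ge-V$. With norms in $L^2(Y)$, define
\[
e=\|\varphi'\|^2+\langle V\varphi,\varphi\rangle,\qquad F=\|\varphi'\|^2-\langle V\varphi,\varphi\rangle,
\]
\[
H=\|\varphi\|^2\le re,\qquad I=\re\langle\varphi',\varphi\rangle,\qquad M(r)=\int_0^rs^ke\,ds .
\]
By \eqref{hardy}, $M$ is finite. By \eqref{normal},
\[
\varphi''+\frac kr\varphi'-V\varphi=f:=f_0-\frac\varphi r,\qquad\|f_0\|\le Cr^{\ve-1/2}e^{1/2}.
\]
In particular $\|f\|\le Cr^{-1/2}e^{1/2}$. Differentiating $F$, we find for every $p$
\begin{equation}\label{rellich}
(r^pF)'\le-\big(\min\{2k-p,\,p-1\}-Cr^{1/2}\big)r^{p-1}e .
\end{equation}

We use \eqref{rellich} three times, always for small $r$. Since $\liminf_{r\to0}r^{k+1}e=0$, the choice $p=k+1$ gives $r^{k+1}F\le Cr^{1/2}M$. Thus $\limsup_{r\to0}r^{k+1/2}F\le0$, and the choice $p=k+\frac12$ gives
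\begin{equation}\label{F}
-r^{k+1}F\ge\big(k-\tfrac12-Cr^{1/2}\big)M\ge0 .
\end{equation}
As $F\le0$, the choice $p=\frac32$ shows that $r^{1/2}e$ is integrable near $0$. Hence $\|\varphi'\|$ is integrable and $\varphi(r)$ converges in $L^2(Y)$. By the assumption, $H(r)\to0$.

Next,
\[
(r^kI)'=r^k\big(e+\re\langle f,\varphi\rangle\big)\le(1+Cr^\ve)r^ke ,
\]
and $|r^kI|\le r^{3/2}e$ tends to $0$ along a sequence. So $r^kI\le(1+Cr^\ve)M$, and \eqref{F} gives $-rF\ge(k-\frac58)I_+$ for small $r$.

Suppose that $H(r_1)>0$ for some small $r_1$. Let $(r_*,r_1]$ be the largest interval with right end $r_1$ on which $H>0$. Then $H(r)\to0$ as $r\downarrow r_*$, whether or not $r_*=0$. On this interval set $\mathcal F=rI/H$ and $X=e-2I^2/H$. The Cauchy--Schwarz inequality gives $X\ge-F\ge0$. Moreover
\[
r\mathcal F'=(1-k)\mathcal F+\frac{r^2}H\big(X+\re\langle f,\varphi\rangle\big),
\]
\[
|\langle f,\varphi\rangle|\le Cr^{-1/2}(XH+2I^2)^{1/2}\le r^{1/2}X+Cr^{-3/2}H+Cr^{-1/2}|I| .
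\]
Where $\mathcal F\ge0$ we have $r^2X/H\ge(k-\frac58)\mathcal F$, and therefore $r\mathcal F'\ge\frac14\mathcal F-Cr^{1/2}$. It follows that $(r^{-1/4}\mathcal F_+)'\ge-Cr^{-3/4}$ a.e., so $\mathcal F\le C_1r^{1/4}$ on $(r_*,r_1]$ for some $C_1$. Then $(\log H)'=2\mathcal F/r\le2C_1r^{-3/4}$. This bound is integrable, which contradicts $H(r)\to0$.

Thus $\varphi$ vanishes near $Y$. Unique continuation for second order elliptic equations with smooth coefficients gives $\varphi=0$ in $\Omega$.
\end{proof}

To show that the obstruction due to stationary rays does not depend on the choice of $W$, we need higher regularity of the trace.

\begin{lemma}\label{smooth}
For every $s\ge0$ there is an integer $s'$ such that, for $\chi$ and $U$ as in Lemma \ref{reg} and every regular solution $u$,
\[
\|\chi_0\cT u\|^2_{H^s(S)}\le C\sum_{i\le s'}\int_U|D\partial_t^iu|^2r^k\,dr\,dy\,dt .
\]
\end{lemma}

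\begin{proof}
For $p\ge0$ and $0<\delta\leq1$ let $J=N^p(1+\delta N)^{-p}$. If $X$ is a differential operator of order $l$ on $Y$, then $JXJ^{-1}-X$ has order $l-1$, uniformly in $\delta$. Let $\chi_1$ be a cutoff equal to $1$ near $\supp\chi$. Pair the identity $JP(\chi u)=J[P,\chi]\chi_1u$ with $J\chi u$ and integrate by parts on both sides. Using \eqref{hardy} for $\cR$, we get
\[
\|DJ\chi u\|_0^2\le C\|\lambda J\chi u\|_0^2+C\|J\chi_1u\|_0\|DJ\chi u\|_0 .
\]
Letting $\delta\to0$ and using \eqref{unc},
\[
\|N^{p+1/(1+\gamma)}\chi u\|_0\le C\|DN^p\chi u\|_0\le C\|\lambda N^p\chi_1u\|_0 .
\]
Apply this to the time derivatives of $u$ and iterate with nested cutoffs. It follows that each $D\partial_t^i\nabla_y^lu$ is controlled near $\supp\chi$ by finitely many of the integrals in the statement.

The vector of the $(t,y)$-derivatives of $u$ up to a given order solves a system with principal part $P_0$. Its other terms are combinations of $D$ and $r^{\ve-1}$, with coefficients bounded together with their $y$-derivatives, so they satisfy \eqref{R}. The proof of Lemma \ref{reg} applies to this system and bounds the localized traces of all these derivatives in $Z^{-\nu-1-\gamma}\subset H^{-\nu-1-\gamma}(S)$. It remains to take the order larger than $s+\nu+1+\gamma$.
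\end{proof}

\begin{theorem}\label{standing}
Let $\mathcal U$ be a neighbourhood in $\overline\Omega$ of a point $y_0\in Y$, and let $s\ge0$. There is a sequence of regular solutions $u_N$ with $E_{u_N}(0)=1$ such that:
\begin{enumerate}
\item for $i\le s$, the energy of $\partial_t^iu_N$ in $\Omega\setminus\mathcal U$ tends to $0$, locally uniformly in $t\ge0$;
\item $\chi\cT u_N\to0$ in $H^s(S)$ for all $\chi\in C_c^\infty((0,\infty)\times(Y\setminus\overline{\mathcal U}))$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{smooth} it suffices to prove point 1 for arbitrary $s$. In this proof $N$ is a large integer and $\kappa=N^{1/(1+\gamma)}$. Choose a real smooth $\Phi(y)$ with $|\nabla\Phi|_{h(0)}=1$ near $y_0$, and a smooth $\alpha(y)\not\equiv0$ supported close to $y_0$. Let $L_N$ be the Friedrichs realization of $-\partial_r^2-\frac kr\partial_r+N^2r^{2\gamma}$ in $L^2((0,r_0),r^kdr)$, and write
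\[
e^{-\mathrm iN\Phi}Pe^{\mathrm iN\Phi}=\partial_t^2+L_N+\cR_N .
\]
By \eqref{unc} and a rescaled test function, the first eigenvalue $\tau_N^2$ of $L_N$ satisfies $\tau_N\asymp\kappa$. Let $\varphi_N$ be a normalized eigenfunction.

Put $\omega=1+\kappa r$. We write $f=\mathcal O(\kappa^{-q})$ if $f$ vanishes for $t\le-2$ and for $y\notin\supp\alpha$, and if for all $p,i,l$
\[
\|\omega^p(\kappa^{-1}\partial_t)^i\nabla_y^lf(t)\|_{L^2(r^kdr\,dy)}\le C\kappa^{-q},
\]
locally uniformly in $t$. We need two facts.

(a) If $f=\mathcal O(\kappa^{-q})$, the solution of $(\partial_t^2+L_N)w=f$ vanishing for $t\le-2$ satisfies $(\kappa w,w')=\mathcal O(\kappa^{-q})$. For $p=0$ this is the energy estimate, since $y$ is a parameter. Next, pairing $L_Nw=f-w_{tt}$ with $\omega^{2p}w$ gives
\[
\|\omega^pw'\|+\kappa\|\omega^{p+\gamma}w\|\le C\big(\kappa\|\omega^pw\|+\kappa^{-1}\|\omega^p(f-w_{tt})\|\big).
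\]
The same holds for the $(t,y)$-derivatives of $w$, and induction gives all weights. The same induction bounds $\omega^p\varphi_N$ and $\kappa^{-1}\omega^p\varphi_N'$ in $L^2(r^kdr)$.

(b) If $(\kappa w,w')=\mathcal O(\kappa^{-q})$ and $w(r_0)=0$, then $\cR_Nw=\mathcal O(\kappa^{-q-\ve})$. Indeed, $|\nabla\Phi|^2_{h(r)}-1=O(r^{1+\gamma})$. So $\cR_Nw$ is a combination of
\[
r^{1+3\gamma}N^2w,\quad r^{2\gamma}N\nabla_y^lw\ \ (l\le2),\quad r^\ve w',\quad r^{\ve+\gamma}N\nabla_y^lw\ \ (l\le1),\quad r^{\ve-1}w,
\]
with coefficients bounded together with their $y$-derivatives. In the first four terms use $r\le\omega/\kappa$. In the last one, apply \eqref{hardy} to $\omega^pw$ first.

Let $\psi(t)$ be smooth, equal to $0$ for $t\le-2$ and to $1$ for $t\ge-1$. Set
\[
w_0=\kappa^{-1}\psi(t)e^{\mathrm i\tau_Nt}\varphi_N(r)\alpha(y),\qquad(\partial_t^2+L_N)w_{j+1}=-\cR_Nw_j,
\]
with $w_{j+1}=0$ for $t\le-2$. By (a) and (b), $(\kappa w_j,w_j')=\mathcal O(\kappa^{-j\ve})$. Put
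\[
v_N=\vartheta(r)e^{\mathrm iN\Phi}(w_0+\dots+w_J),
\]
where $\vartheta=1$ near $0$, and the supports of $\vartheta$ and $\alpha$ are so small that $v_N(t)$ is supported in $\mathcal U$. Then $E_{v_N}(0)\asymp1$. For $t\ge-1$, $Pv_N$ equals $\vartheta e^{\mathrm iN\Phi}\cR_Nw_J$ plus terms supported in $\supp\vartheta'$. Because of the weights, these terms decay faster than any power of $\kappa$. So, for $J$ large, $\partial_t^iPv_N\to0$ in $L^2_m$ for $i\le s$, locally uniformly in $t\ge-1$.

Let $z_N$ be the finite energy solution of $Pz_N=\psi(t-1)Pv_N$ which vanishes for $t\le-1$. By Theorem \ref{wp} and Duhamel's formula, all its time derivatives have finite energy, and those of order $i\le s$ tend to $0$ in energy. For $t\ge0$ the difference $v_N-z_N$ is a regular solution. After normalization it has the required properties.
\end{proof}

\begin{theorem}\label{obs}
Problem \eqref{free} is observable from an open set $\Sigma\subset(0,T)\times Y$ if and only if every ray, reflected or stationary, meets $\Sigma$.
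\end{theorem}

\begin{proof}
Assume that every ray meets $\Sigma$. We first prove the following property.
\begin{quote}
$(*)$ If the data of $u_j$ tend weakly to $0$, and $\chi\cT u_j\to0$ in $W$ for all $\chi\in C_c^\infty(\Sigma)$, then $E_{u_j}(0)\to0$.
\end{quote}
Apply Theorem \ref{prop} to any subsequence. Points 1 and 3 give $\mu=0$. Points 2 and 3 give $\mu_\partial=0$, because $\Sigma$ projects onto $Y$. Hence $\int_0^1E_{u_j}dt\to0$, and $(*)$ follows from Theorem \ref{wp}.

Let $\mathcal N$ be the space of solutions with $\cT u=0$ in $\Sigma$. It is closed by Theorem \ref{hidden} and finite dimensional by $(*)$. Let $u\in\mathcal N$ and $u^h=(u(\cdot+h)-u)/h$. As $h\to0$, the data of $u^h$ converge in $L^2_m\times H^{-1}_m$. For each $\chi\in C_c^\infty(\Sigma)$ we have $\chi\cT u^h=0$ when $h$ is small. If $E_{u^h}(0)$ tended to infinity along a sequence, the normalized solutions would contradict $(*)$. So $u^h$ is bounded in energy, and its weak limit $u_t$ belongs to $\mathcal N$.

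If $\mathcal N\ne\{0\}$, then $\partial_t$ has an eigenvector $e^{zt}\varphi$ in $\mathcal N$, and $A\varphi=z^2\varphi$. Since $\Sigma$ projects onto $Y$, the trace of $\varphi$ is zero. This contradicts Lemma \ref{ucp}, so $\mathcal N=\{0\}$.

Choose $\chi_j\in C_c^\infty(\Sigma)$ such that $\chi_{j+1}=1$ on $\supp\chi_j$ and the interiors of the supports exhaust $\Sigma$. Suppose that \eqref{OI} fails for every $\chi_j$. Then there are solutions with
\begin{equation}\label{bad}
E_{u_j}(0)=1,\qquad\|\chi_i\cT u_j\|_W\le j^{-2}\quad\text{for }i\le j .
\end{equation}
Every weak limit point of this sequence lies in $\mathcal N$. So the data tend weakly to $0$, which contradicts $(*)$.

Conversely, suppose that some ray misses $\Sigma$, and let $\chi\in C_c^\infty(\Sigma)$. If the ray is stationary, Theorem \ref{standing} contradicts \eqref{OI}, because $H^{1/2}(S)\subset W$.

If it is a reflected ray, choose a short time interval during which it lies in $\Omega$. The Gaussian beam construction \cite{ralston} gives, on this interval, smooth functions $v_j$ supported near the ray, with energy tending to $1$ and concentrating on the ray, and with $Pv_j\to0$ in $L^2$. Let $u_j$ be the solutions with the same data at the middle time. These data tend weakly to $0$, and $E_{u_j}(0)\asymp1$. On the short interval $\mu_\partial=0$ and $\mu$ is carried by the ray. By points 1 and 2 of Theorem \ref{prop}, the same is true for all times. So the energy of $u_j$ tends to $0$ in a neighbourhood of $\supp\chi$ in $\R\times\overline\Omega$. Lemma \ref{reg} and Proposition \ref{collar}.1 give $\chi\cT u_j\to0$ in $W$, and \eqref{OI} fails.
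\end{proof}

Let $T_*\in(0,\infty]$ be the supremum of the lengths of the geodesics of $(\Omega,g)$.

\begin{corollary}\label{fixed}
Let $\Gamma\subset Y$ be open. Problem \eqref{free} is observable from $(0,T)\times\Gamma$ if and only if $\Gamma=Y$ and $T>T_*$.
\end{corollary}

\begin{proof}
If $T>T_*$, every ray meets $(0,T)\times Y$. Conversely, the stationary rays force $\Gamma=Y$. Since $\chi$ has compact support, observability holds from $(\delta,T-\delta)\times Y$ for some $\delta>0$. Every ray meets this set, so $T_*\le T-2\delta$.
\end{proof}

\begin{remark}\label{regular}
Suppose that $\partial\Omega$ has, besides $Y$, a component $Y_1$ near which the coefficients are smooth and $a>0$, with a Dirichlet condition on $Y_1$. This is the direct analogue of the setting of \cite{acl,bfm}. The proof of Theorem \ref{standing} uses only the collar of $Y$ and the energy estimate, so it remains valid. Elliptic regularity near $Y_1$ then gives $\partial_nu_N\to0$ in any prescribed Sobolev norm on $(0,T)\times Y_1$. Thus, for $n\ge2$, observability from $Y_1$ fails for all $K\in(0,2)$ and all $T$.
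\end{remark}

\begin{example}
Consider $u_{tt}=(1-|x|^2)\Delta u$ in the unit ball. Here $K=\nu=1$, so $W=H^{-1/2}(S)$. Along a geodesic with angular momentum $J$, the function $s=|x|^2$ satisfies
\[
\dot s^2=4(1+J^2)(1-s)\Big(s-\frac{J^2}{1+J^2}\Big).
\]
The length of this geodesic is $\pi/\sqrt{1+J^2}$, and hence $T_*=\pi$. If $p$ is a homogeneous harmonic polynomial of degree $l$, then $\varphi=(1-|x|^2)p$ is an eigenfunction with eigenvalue $4l+2n$, and
\[
\|\partial_n\varphi\|^2_{L^2(Y)}=(2l+n+2)\|\nabla\varphi\|^2_{L^2(\Omega)} .
\]
This agrees with the exponent $-1/2$ and shows that the classical hidden regularity in $L^2$ is false.
\end{example}

\section{Null controllability}\label{s4}

Now $\beta$ is again arbitrary, and all functions are real. Let $W'$ be the dual of $W$ with pivot $L^2(S)$. The weight $\ell^{1/2}\sigma^{1/2-\nu}$ of $W$ is at most $C\lambda^{1/2-\nu}$. Indeed, either $\sigma\asymp\lambda$ and $\ell\le1$, or $\ell\asymp1/\sigma$. Hence
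\[
W'\subset H^{\nu-1/2}(\R;L^2(Y)).
\]
In particular $W'\subset L^2(S)$ when $\beta=0$.

For initial data $(u_0,u_1)\in L^2_m\times H^{-1}_m$ and a function $v$ of finite energy, put
\[
\mathcal M(v)=\langle u_1,v(0)\rangle-\langle u_0,v_t(0)\rangle,
\]
where the brackets extend the product of $L^2_m$. Green's formula for $A_0$ has the boundary term $\dd^\beta(v\,\partial_nu-u\,\partial_nv)$, which formally equals $\mathcal Bu\,\cT v$. This leads to the following definition.

\begin{definition}
Let $f\in W'$ have compact support in $(0,T)\times Y$. The \emph{solution by transposition} of \eqref{wave} consists of a distribution $u$ on $(0,T)\times\Omega$ and a final state $(u(T),u_t(T))\in L^2_m\times H^{-1}_m$ such that
\[
\langle u,F\rangle+\langle u_t(T),v(T)\rangle-\langle u(T),v_t(T)\rangle=\mathcal M(v)+\langle f,\cT v\rangle
\]
for every $F\in C_c^\infty((0,T)\times\Omega)$ and every finite energy solution $v$ of $v_{tt}-A^*v=F$.
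\end{definition}

Since $F$ vanishes near the boundary, Lemma \ref{reg} and Proposition \ref{collar}.1 apply to $v$. They show that the right side is continuous in $F$ and in $(v(T),v_t(T))\in\cH_0$. So the solution exists and is unique. Its final state is zero exactly when
\begin{equation}\label{moment}
\mathcal M(v)+\langle f,\cT v\rangle=0\quad\text{for all solutions of }v_{tt}=A^*v .
\end{equation}
Regular solutions have smooth traces, by Lemma \ref{smooth}. We may therefore say that an arbitrary compactly supported distribution $f$ \emph{drives $(u_0,u_1)$ to rest} if \eqref{moment} holds for all regular $v$. For $f\in W'$ the two notions agree, by density.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}, and let $\Sigma\subset(0,T)\times Y$ be open. The following are equivalent:
\begin{enumerate}
\item every ray meets $\Sigma$;
\item for every $(u_0,u_1)\in L^2_m\times H^{-1}_m$ there is $f\in W'$, compactly supported in $\Sigma$, such that the solution of \eqref{wave} satisfies $u(T)=u_t(T)=0$.
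\end{enumerate}
In this case $f$ can be chosen as a bounded linear function of the data. For $\Sigma=(0,T)\times\Gamma$ these properties hold if and only if $\Gamma=Y$ and $T>T_*$. If $\Sigma$ does not project onto $Y$, some data are not driven to rest by any distribution compactly supported in $\Sigma$.
\end{theorem}

\begin{proof}
We apply the results of Section \ref{s3} to $A^*$, which has the same rays and the same space $W$ as $A$. Assume 1, and let $\chi$ be given by Theorem \ref{obs}; we may take it real. Following the Hilbert Uniqueness Method \cite{lions}, identify the solutions of $v_{tt}=A^*v$ with their data in $\cH_0$, and set
\[
\Lambda(v,w)=(\chi\cT v,\chi\cT w)_W .
\]
This form is continuous by Theorem \ref{hidden} and coercive by Theorem \ref{obs}. The Lax--Milgram theorem gives a unique $\bar v$ with $\Lambda(\bar v,w)=-\mathcal M(w)$ for all $w$. Define $f\in W'$ by $\langle f,h\rangle=(\chi\cT\bar v,\chi h)_W$. Then $f$ is supported in $\supp\chi$, depends linearly and continuously on $(u_0,u_1)$, and satisfies \eqref{moment}.

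If 1 fails, then observability fails by Theorem \ref{obs}. So there are adjoint solutions $v_j$ as in \eqref{bad}, and $\langle f,\cT(jv_j)\rangle\to0$ for every $f\in W'$ compactly supported in $\Sigma$. If 2 held, \eqref{moment} would give $\mathcal M(jv_j)\to0$ for all $(u_0,u_1)$. By the uniform boundedness principle the data of $jv_j$ would be bounded in $\cH_0$. This is false, since their energy is $j^2$.

The statement on $(0,T)\times\Gamma$ now follows from Corollary \ref{fixed}. Finally, suppose that $\Sigma$ does not project onto $Y$. Theorem \ref{standing} gives regular $v_j$ satisfying \eqref{bad} with $H^j(S)$ in place of $W$. Every compactly supported distribution belongs to some $H^{-s}(S)$, so the preceding argument applies to all such controls.
\end{proof}

Since the free evolution is invertible on $L^2_m\times H^{-1}_m$, property 2 is also equivalent to exact controllability between any two states of this space.

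\end{document}
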